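\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sd}{\mathsf d}
\newcommand{\sw}{\mathsf w}
\newcommand{\st}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}

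\begin{document}
\title{A large-deviation principle for the empirical measure of a branching random walk on a Galton--Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a supercritical branching random walk in $\R^d$ whose offspring law has an exponential moment and whose centred displacements have Weibull-type tails of index $\alpha>0$. Let $\mu_n$ be the empirical measure of generation $n$, rescaled by $\sqrt n$. We prove a full large-deviation principle for $\mu_n$ in the space of probability measures, for every such offspring law, every $\alpha$ and every $d$, with no symmetry assumption. The rate is finite only at convolutions $\rho*\nu$, where $\nu$ is the standard Gaussian measure. On a regular tree it is a minimal tree energy. On every other tree it depends only on the support of $\rho$ and is given by a Steiner-type problem. This contains the theorem of Zhang and Zhu [arXiv:2609.08714], who treated the mass of one set for symmetric walks on the line indexed by a regular tree. We also show that $n^{-\alpha/2}\log\Pp(\mu_n(A)\ge p)$ need not converge, so the continuity hypothesis in their one-sided limit cannot be removed.
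\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Let $N$ be a nonnegative integer-valued random variable with law $\{p_k\}_{k\ge0}$, and let $X$ be a random vector in $\R^d$. Let $\T$ be a Galton--Watson tree with root $\varnothing$ and offspring law $\{p_k\}$. We write $|u|$ for the generation of $u\in\T$, and $v\preceq u$ if $v$ lies on the path from the root to $u$. Attach to the non-root vertices independent copies $X_v$ of $X$, independent of $\T$. The branching random walk (BRW) is
\[
 Z_n:=\sum_{|u|=n}\delta_{S_u},\qquad S_u:=\sum_{\varnothing\ne v\preceq u}X_v .
\]
Put $|Z_n|:=Z_n(\R^d)$. On $\{|Z_n|>0\}$ define the rescaled empirical measure
\[
 \mu_n(\cdot):=Z_n(\sqrt n\,\cdot)/|Z_n|.
\]
For standardized steps and under mild moment conditions, $\mu_n$ converges almost surely on survival to the standard Gaussian measure $\nu$; see Biggins \cite{Biggins}.

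Large deviations from this limit have been studied for $d=1$ and a fixed finite union $A$ of intervals. Louidor and Perkins \cite{LP} and Louidor and Tsairi \cite{LT} showed that $\Pp(\mu_n(A)\ge p)$ decays doubly exponentially when the steps are bounded and $p_0=p_1=0$. Chen and He \cite{CH} allowed unbounded steps and $p_1>0$. For Weibull steps on a non-deterministic tree they found the logarithmic asymptotics of this probability under a continuity condition at $p$. For a deterministic tree their bounds did not match. Zhang \cite{Zhang} studied the same probability under heavy tails.

Zhang and Zhu \cite{ZZ} then proved a full large-deviation principle (LDP) for the real variable $\mu_n(A)$. They assume that the tree is $b$-regular and that $X$ is symmetric with $\log\Pp(X>x)\sim-\lambda x^\alpha$. They point out in \cite[Section 5]{ZZ} that their description does not cover random trees, and they propose an energy for asymmetric steps. To our knowledge, no LDP was previously known for the measure $\mu_n$ itself, nor for $\mu_n(A)$ on a random tree or in dimension $d\ge2$.

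Our contributions are the following.
\begin{enumerate}
\item We prove a full LDP for the measure $\mu_n$ (Theorem \ref{thm:main}). The offspring law is arbitrary subject to an exponential moment, extinction is allowed, and the steps may be asymmetric and multidimensional. On random trees the rate function is of a different kind from the one in \cite{ZZ}, and we compute it in several cases.
\item We deduce a full LDP for $\mu_n(A)$ whenever $\partial A$ is Lebesgue-null (Theorem \ref{thm:scalar}). This contains \cite[Theorem 1.1]{ZZ} and confirms the asymmetric energy proposed there. It also extends the one-sided limits of \cite[Theorems 1.1 and 1.3(1),(2)]{CH} to full LDPs.
\item We show that the one-sided limit can fail to exist (Theorem \ref{thm:nolimit}).
\end{enumerate}

\subsection{Main results}
\begin{assumption}\label{ass}
The following conditions are in force throughout.
\begin{enumerate}
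\item $m:=\E N>1$, and $\E e^{\theta N}<\infty$ for some $\theta>0$.
\item $X$ is centred and has identity covariance matrix.
\item For some $\alpha>0$, the vectors $X/t$ satisfy a full LDP in $\R^d$ as $t\to\infty$, with speed $t^\alpha$ and a good rate function $J:\R^d\to[0,\infty]$.
\end{enumerate}
\end{assumption}
For $d=1$, condition 3 holds whenever $x^{-\alpha}\log\Pp(\pm X>x)\to-\lambda_\pm$ with $\lambda_\pm\in(0,\infty]$. Then
\begin{equation}\label{eq:J1}
 J(x)=\lambda_+(x^+)^\alpha+\lambda_-(x^-)^\alpha\qquad(\infty\cdot0:=0).
\end{equation}
In particular, the two tails may have different exponents.

Let $f(s):=\E s^N$, let $q<1$ be the extinction probability, and set
\[
 \gamma:=f'(q),\qquad b:=\min\{k:p_k>0\},\qquad B:=\sup\{k:p_k>0\}.
\]
Then $\gamma<1$, and $\gamma>0$ exactly when $b\le1$. For $2\le b<k\le\infty$ put $\chi_k:=1/\log b-1/\log k$. The following four regimes cover all cases.
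\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Regime & Condition & Speed $a_n$\\ \hline
(R) & $b=B$ & $n^{\alpha/2}$\\
(I) & $b<B$ and $\alpha<1$, or $2\le b<B$ and $\alpha=1$ & $n^{\alpha/2}$\\
(II) & $2\le b<B$ and $\alpha>1$ & $n^{\alpha/2}\bigl(\tfrac\alpha2\chi_B\log n\bigr)^{1-\alpha}$\\
(III) & $b\le1$ and $\alpha\ge1$ & $\sqrt n$\\ \hline
\end{tabular}
\end{center}

Let $\mathcal P$ be the space of probability measures on $\R^d$ with the weak topology. We first define a functional $\cI$ on $\mathcal P$. An empty infimum equals $\infty$.

In regime (R) we use the tree fields of \cite{ZZ}. A \emph{field} is a family $h=(h_v)_{v\ne\varnothing}$ of vectors in $\R^d$ indexed by the $b$-regular tree. Its \emph{energy} is $\cE(h):=\sum_vJ(h_v)$. If $\cE(h)<\infty$, let $\rho_h$ be the law of the sum of the $h_v$ along a uniformly chosen infinite ray; this sum converges almost surely by \eqref{eq:holder} below. Set
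\begin{equation}\label{eq:IR}
 \cI(\rho):=\inf\{\cE(h):\cE(h)<\infty,\ \rho_h=\rho\}.
\end{equation}

In the other regimes, fields are replaced by finite trees in space-time.
\begin{definition}
A \emph{plan} $\pi$ is a finite rooted tree with at least one edge, in which each edge $e$ carries a duration $t_e>0$ and a displacement $x_e\in\R^d$. The \emph{height} and the \emph{position} of a vertex are the sums of the $t_e$ and of the $x_e$ along its path from the root. All leaves must have the same height. An edge with $x_e=0$ is called \emph{idle}.
\end{definition}
Let $\Lambda(\theta):=\log\E e^{\theta\cdot X}$, and let $\Lambda^*$ be its Legendre transform. Set
\[
 D:=\{j\ge1:f^{(j)}(q)>0\}.
\]
Thus $D=\{j:p_j>0\}$ if $p_0=0$, and $D=\{j:1\le j\le B\}$ if $p_0>0$. In (I) and (II), a plan is \emph{admissible} if its leaves have height $1$. In (III), it is admissible if the number of children of every non-leaf vertex belongs to $D$. Define
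\begin{equation}\label{eq:cost}
 \cost(\pi):=
 \begin{cases}
 \sum_eJ(x_e)&\text{in (I)},\\[2pt]
 \sum_et_eJ(x_e/t_e)&\text{in (II)},\\[2pt]
 \sum_et_e\bigl(\log(1/\gamma)+\Lambda^*(x_e/t_e)\bigr)&\text{in (III)}.
 \end{cases}
\end{equation}
We say that $\pi$ \emph{$\delta$-covers} $K\subset\R^d$ if every point of $K$ is within distance $\delta$ of the position of some leaf. Set
\begin{equation}\label{eq:C}
 \cC(K):=\sup_{\delta>0}\ \inf\{\cost(\pi):\pi\text{ is admissible and $\delta$-covers }K\},
 \qquad \cI(\rho):=\cC(\supp\rho).
\end{equation}

In all regimes, define
\[
 \cQ(\mu):=\begin{cases}\cI(\rho)&\text{if }\mu=\rho*\nu\text{ for some }\rho\in\mathcal P,\\ \infty&\text{otherwise}.\end{cases}
\]
The measure $\rho$ is unique, because the Fourier transform of $\nu$ has no zeros. Write $\Pp_n:=\Pp(\,\cdot\mid|Z_n|>0)$, which equals $\Pp$ when $p_0=0$.

\begin{theorem}\label{thm:main}
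Under $\Pp_n$, the measures $\mu_n$ satisfy a full LDP on $\mathcal P$ with speed $a_n$ and good rate function $\cQ$. That is, for every Borel set $\Gamma\subset\mathcal P$,
\[
 -\inf_{\Gamma^\circ}\cQ\le\liminf_{n\to\infty}\frac{\log\Pp_n(\mu_n\in\Gamma)}{a_n}
 \le\limsup_{n\to\infty}\frac{\log\Pp_n(\mu_n\in\Gamma)}{a_n}\le-\inf_{\overline\Gamma}\cQ .
\]
\end{theorem}

\begin{remark}
Proposition \ref{prop:explicit} computes $\cC$ in several cases. For instance, if $d=1$ in regime (II), then $\cQ(\rho*\nu)=J(x_+)+J(x_-)$, where $[x_-,x_+]$ is the convex hull of $\supp\rho\cup\{0\}$, assumed bounded. In regime (III) the proof uses condition 3 only through the finiteness of $\Lambda$ near $0$, so Cram\'er's condition suffices there.
\end{remark}

For a Borel set $A\subset\R^d$ put $g_A(x):=\nu(A-x)$. In (I)--(III) put $\mathsf c(x):=\cC(\{x\})$.

\begin{theorem}\label{thm:scalar}
Let $A$ be a Borel set with Lebesgue-null boundary. Under $\Pp_n$, the variables $\mu_n(A)$ satisfy a full LDP on $[0,1]$ with speed $a_n$ and good rate function
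\[
 Q_A(p)=\begin{cases}
 \inf\bigl\{\cE(h):\cE(h)<\infty,\ \int g_A\,d\rho_h=p\bigr\}&\text{in (R)},\\[2pt]
 \inf\{\mathsf c(x):g_A(x)=p\}&\text{in (I)--(III)}.
 \end{cases}
\]
The infimum is attained when it is finite. In (III),
\[
 \mathsf c(x)=\sup\{\theta\cdot x:\Lambda(\theta)\le\log(1/\gamma)\}.
\]
We have $\mathsf c=J$ in (I) if $J$ is subadditive, and in (II) if $J$ is convex. These two conditions are automatic for $d=1$.
\end{theorem}

For regular trees, \cite[Theorem 1.2]{ZZ} shows that $n^{-\alpha/2}\log\Pp(\mu_n(A)\ge p)\to-Q_A(p)$ for $\nu(A)<p<\sup g_A$, provided that $Q_A$ is right-continuous at $p$. The next result shows that without this proviso there may be no limit at all, even under the assumptions of \cite{ZZ}.

\begin{theorem}\label{thm:nolimit}
Let $d=1$, $p_b=1$ and $0<\alpha\le1$. Let $X$ be integer-valued with $\Pp(X=j)=c_\alpha e^{-|j|^\alpha}$ for $j\ne0$, where $c_\alpha$ is chosen so that $\E X^2=1$. Let $A=[-1,3]\cup[\ell,\infty)$. For every sufficiently large integer $\ell$ there is $p\in(\nu(A),1)$ such that
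\[
 \liminf_{n\to\infty}\frac{\log\Pp(\mu_n(A)\ge p)}{n^{\alpha/2}}\le-(\ell/2)^\alpha
 <-2^\alpha b\le\limsup_{n\to\infty}\frac{\log\Pp(\mu_n(A)\ge p)}{n^{\alpha/2}} .
\]
\end{theorem}

Section \ref{sec:prelim} collects estimates for the steps and for the tree, and shows that $\cQ$ is good. Theorems \ref{thm:main} and \ref{thm:scalar} are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains explicit formulas and the proof of Theorem \ref{thm:nolimit}. Section \ref{sec:discussion} comments on the strategies and on the scope of the results.

\section{Preliminaries}\label{sec:prelim}
The letters $C,c$ denote positive constants that do not depend on $n$. Let $\cF_k$ be generated by the tree and the displacements up to generation $k$. Let $\mathsf S_k$ be a sum of $k$ independent copies of $X$. On $\{|Z_k|>0\}$ put
\[
 \varrho_{k,n}(\cdot):=Z_k(\sqrt n\,\cdot)/|Z_k|.
\]

We use two metrics on $\mathcal P$, both of which induce the weak topology. The first is
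\[
 \sw(\rho,\rho'):=\inf\E\min(|U-U'|,2),
\]
the infimum being over couplings of $U\sim\rho$ and $U'\sim\rho'$. For the second, fix $1$-Lipschitz functions $\phi_1,\phi_2,\dots$ in $C_0(\R^d)$ with $|\phi_i|\le1$ and dense linear span, and set $\sd(\mu,\mu'):=\sum_i2^{-i}|\mu(\phi_i)-\mu'(\phi_i)|$. Then
\begin{equation}\label{eq:metrics}
 \sd(\rho*\nu,\rho'*\nu)\le\sw(\rho,\rho').
\end{equation}

\subsection{Estimates for the displacements}
For $M\ge1$ define
\[
 J_M(x):=\min_{y\in\R^d}\{J(y)+M|x-y|^\alpha\}.
\]

\begin{lemma}\label{lem:step}
(i) We have $J(0)=0$ and $J(sx)=s^\alpha J(x)$ for $s>0$. There is $c_0>0$ with $J(x)\ge c_0|x|^\alpha$ for all $x$. Moreover, $\Pp(|X|>t)\le e^{-ct^\alpha}$ for large $t$.

(ii) For all $M\ge1$, $\theta\in(0,1)$, $\kappa>0$ and $r>0$,
\[
 \E\exp\bigl(\theta J_M(X)\mathbf 1_{\{|X|>n^\kappa\}}\bigr)=1+O(n^{-r}).
\]
\end{lemma}
\begin{proof}
(i) Since $X/t\to0$, we have $J(0)=0$. At speed $t^\alpha$, the family $X/(st)$ has rate $s^\alpha J$ by a change of parameter, and rate $J(s\,\cdot)$ by contraction. Uniqueness of rate functions gives homogeneity. As $\{J\le1\}$ is bounded, the lower bound on $J$ follows. The tail estimate is the LDP upper bound for $\{|x|\ge1\}$.

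(ii) The function $J_M$ is finite, $\alpha$-homogeneous and at most $J$. It is upper semicontinuous, being an infimum of continuous functions. Hence $\{J_M\ge1\}$ is a closed set on which $J\ge1$, and
\[
 \Pp(J_M(X)\ge s)=\Pp\bigl(J_M(X/s^{1/\alpha})\ge1\bigr)\le e^{-(1-o(1))s}\qquad(s\to\infty).
\]
So $\E e^{\theta'J_M(X)}<\infty$ for $\theta<\theta'<1$. Now apply H\"older's inequality and the tail estimate in (i).
\end{proof}

The next lemma is the standard Chernoff bound for convex sets.
\begin{lemma}\label{lem:chernoff}
Let $Y=(Y_1,\dots,Y_k)$ consist of independent copies of $X$. Let $F\subset(\R^d)^k$ be closed and convex, with $\Pp(Y\in F)>0$. Then some $y\in F$ satisfies $\Pp(Y\in F)\le\exp(-\sum_i\Lambda^*(y_i))$.
\end{lemma}
\begin{proof}
Take $y=\E[Y\mid Y\in F]\in F$. By Jensen's inequality, $\sum_i\Lambda(\theta_i)\ge\log\Pp(Y\in F)+\sum_i\theta_i\cdot y_i$ for all $\theta_1,\dots,\theta_k$. Optimize over the $\theta_i$.
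\end{proof}

We also need a weighted form of an inequality used in \cite[Proposition 2.4]{ZZ}. Let $w_v\ge0$ be weights on a tree whose sum over each generation is at most $1$. Put $\bar w_i:=\max_{|v|=i}w_v$ and $\|h\|_\alpha:=(\sum_v|h_v|^\alpha)^{1/\alpha}$. Then, for $k\ge0$,
\begin{equation}\label{eq:holder}
 \sum_{|v|>k}w_v|h_v|\le\eps_k\|h\|_\alpha,\qquad
 \eps_k:=\begin{cases}\sup_{i>k}\bar w_i,&\alpha\le1,\\[2pt]
 \bigl(\sum_{i>k}\bar w_i^{1/(\alpha-1)}\bigr)^{1-1/\alpha},&\alpha>1.\end{cases}
\end{equation}
For $\alpha\le1$ this follows from $\sum_v|h_v|\le\|h\|_\alpha$. For $\alpha>1$ it follows from H\"older's inequality and $\sum_{|v|=i}w_v^{\alpha/(\alpha-1)}\le\bar w_i^{1/(\alpha-1)}$.

\subsection{Goodness of the rate function}
\begin{proposition}\label{prop:good}
The functions $\cI$ and $\cQ$ have compact sublevel sets. In (R), the infimum in \eqref{eq:IR} is attained when finite. In (I)--(III), the leaves of all admissible plans of cost at most $L$ lie in a ball depending only on $L$.
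\end{proposition}
\begin{proof}
In (R), the set $\{\cE\le L\}$ is compact for coordinatewise convergence, by Lemma \ref{lem:step}(i) and Fatou's lemma. Let $h^k$ be the field $h$ set to zero after generation $k$. On $\{\cE\le L\}$, \eqref{eq:holder} with $w_v=b^{-|v|}$ gives
\begin{equation}\label{eq:trunc}
 \sw(\rho_h,\rho_{h^k})\le\eps_k(L/c_0)^{1/\alpha}\longrightarrow0\qquad(k\to\infty).
\end{equation}
So $h\mapsto\rho_h$ is continuous on each of these compact sets. Hence the infimum is attained, and $\{\cI\le L\}$ is the continuous image of a compact set.

In (I)--(III), let $y$ be a leaf position of an admissible plan of cost at most $L$, and consider the path from the root to that leaf. We get $c_0|y|^\alpha\le L$ by subadditivity in (I), and by Jensen's inequality in (II). In (III), $\Lambda\le\log(1/\gamma)$ on a centred ball of some radius $\theta_1>0$. Thus $\log(1/\gamma)+\Lambda^*(z)\ge\theta_1|z|$, and $\theta_1|y|\le L$. It follows that the measures in $\{\cI\le L\}$ are supported in a common compact ball.

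To see that this set is closed, let $\rho_i\to\rho$ with $\cI(\rho_i)\le L$, and let $\delta>0$. Cover $\supp\rho$ by finitely many open balls of radius $\delta$ centred in $\supp\rho$. For large $i$, each of them meets $\supp\rho_i$. An admissible plan of cost at most $L+\delta$ that $\delta$-covers $\supp\rho_i$ then $3\delta$-covers $\supp\rho$. Letting $\delta\to0$ gives $\cI(\rho)\le L$.

Finally, $\{\cQ\le L\}$ is the image of $\{\cI\le L\}$ under the continuous map $\rho\mapsto\rho*\nu$.
\end{proof}

\subsection{Estimates for the Galton--Watson tree}
The first lemma adapts \cite[Lemma 2.4]{LP}, and \eqref{eq:W} below is \cite[Theorem 4]{Athreya}. We include proofs because we allow $p_0>0$.

\begin{lemma}\label{lem:average}
For each $\delta>0$ there are $C,c>0$, depending only on $\delta$ and the offspring law, with the following property. If $T_n=o(n)$, then for all large $n$ and all $k\le T_n$, on $\{|Z_k|>0\}$,
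\[
 \Pp\bigl(|Z_n|=0\ \text{ or }\ \sd(\mu_n,\varrho_{k,n}*\nu)>\delta\bigm|\cF_k\bigr)\le Ce^{-c|Z_k|}.
\]
\end{lemma}
\begin{proof}
Choose $s_0,C_0>0$ with $\psi(s):=\log\E e^{sN}\le ms+C_0s^2$ on $[0,s_0]$. Put $C_1:=4C_0/(m^2-m)$ and $\theta_0:=\min(1/C_1,s_0/2)$. The functions $\psi_k(\theta):=\log\E\exp(\theta m^{-k}|Z_k|)$ satisfy $\psi_0(\theta)=\theta$ and $\psi_{k+1}(\theta)=\psi(\psi_k(\theta/m))$. Suppose that $\psi_k(\theta)\le\theta+C_1\theta^2$ on $[0,\theta_0]$. Then $\psi_k(\theta/m)\le2\theta/m$ there, and
\[
 \psi_{k+1}(\theta)\le\theta+C_1\theta^2/m+4C_0\theta^2/m^2=\theta+C_1\theta^2 .
\]
By induction,
\begin{equation}\label{eq:W}
 \sup_k\E\exp(\theta_0m^{-k}|Z_k|)<\infty .
\end{equation}

Let $\phi$ be $1$-Lipschitz with $|\phi|\le1$. For $|u|=k$ put $U_u:=m^{k-n}\sum_{v\succeq u,\,|v|=n}\phi(S_v/\sqrt n)$. Given $\cF_k$, these variables are independent, and they have uniformly bounded exponential moments by \eqref{eq:W}. The conditional mean of $U_u$ differs from $\int\phi(S_u/\sqrt n+y)\,\nu(dy)$ by at most the $\sw$-distance between $\nu$ and the law of $\mathsf S_{n-k}/\sqrt n$. By the central limit theorem this distance tends to $0$ uniformly in $k\le T_n$. Bernstein's inequality therefore gives, for fixed $\eps>0$ and large $n$,
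\[
 \Pp\Bigl(\Bigl|\frac1{|Z_k|}\sum_{|u|=k}U_u-(\varrho_{k,n}*\nu)(\phi)\Bigr|>\eps\Bigm|\cF_k\Bigr)\le2e^{-c|Z_k|}.
\]
Apply this with $\eps=\min(\delta/8,1/2)$ to $\phi=1$ and to $\phi_1,\dots,\phi_{i_0}$, where $2^{1-i_0}\le\delta/2$. Outside the exceptional events $|Z_n|>0$, and taking ratios gives $|\mu_n(\phi_i)-(\varrho_{k,n}*\nu)(\phi_i)|\le4\eps$ for $i\le i_0$. This proves the lemma.
\end{proof}

A \emph{shape} of height $k$ is a finite ordered rooted tree $\st$ whose leaves all lie in generation $k$. Write $j_v$ for the number of children of $v\in\st$, $|\st|$ for the number of edges, and $r(\st)$ for the number of leaves. A \emph{copy} of $\st$ is a subtree of $\T$ that contains the root and is order-isomorphic to $\st$. Let $\mathcal N(\st)$ be the number of copies, and let $f_i$ be the $i$-th iterate of $f$. For $s\in[0,1]$,
\begin{equation}\label{eq:copies}
 \E\bigl[\mathcal N(\st)\,s^{|Z_k|-r(\st)};\,\mathcal N(\st)>0\bigr]
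 =\prod_{v\in\st,\ |v|<k}\frac{f^{(j_v)}\bigl(f_{k-|v|-1}(s)\bigr)}{j_v!}.
\end{equation}
This classical many-to-few identity follows by induction on $k$. Indeed, choosing $j$ children of the root and summing over the families of the others produces the factor $\E[\binom Nju^{N-j}]=f^{(j)}(u)/j!$ with $u=f_{k-1}(s)$. At $s=0$, with $0^0=1$, the left side is the probability that generation $k$ and its ancestors form a copy of $\st$.

Suppose now that $b\le1$, so that $1\in D$. Shapes with some $j_v>B$ have no copies and will be ignored. For the others put $j_v':=\min\{j\in D:j\ge j_v\}$. Let $\st^+$ be obtained from $\st$ by attaching, at each non-leaf vertex $v$, $j_v'-j_v$ unbranched paths that end in generation $k$. Every non-leaf vertex of $\st^+$ then has a number of children in $D$.

\begin{lemma}\label{lem:count}
Let $b\le1$ and $r\ge1$. There is $C$ such that, for all large $n$, all $k\ge1$ and all shapes $\st$ of height $k$ with at most $r$ leaves,
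\[
 \E\bigl[\mathcal N(\st);\,|Z_k|\le n^2\bigr]\le n^C\gamma^{|\st^+|}.
\]
In particular, $\Pp(0<|Z_k|\le n^2)\le n^C\gamma^k$.
\end{lemma}
\begin{proof}
Take $s=1-n^{-2}>q$ and put $u_i:=f_i(s)$, so that $u_i\downarrow q$. Fix $s_1\in(q,1)$ with $f'(s_1)>1$. As long as $u_i\ge s_1$, we have $1-u_{i+1}\ge f'(s_1)(1-u_i)$. Hence $u_i\le s_1$ after $O(\log n)$ steps. From then on, convexity gives $u_{i+1}-q\le\vartheta(u_i-q)$ with $\vartheta:=(f(s_1)-q)/(s_1-q)<1$. Since
\[
 1\le f'(u_i)/\gamma\le1+f''(1)(u_i-q)/\gamma,
\]
we obtain
\begin{equation}\label{eq:product}
 \prod_{i\ge0}\frac{f'(u_i)}\gamma\le n^C,
 \qquad\text{and therefore}\qquad u_i-q\le\prod_{l<i}f'(u_l)\le n^C\gamma^i .
\end{equation}

As $s^{n^2}\ge1/4$, it suffices to bound the right side of \eqref{eq:copies}. Let $l_1$ be the number of vertices with $j_v=1$. There are at most $r$ of them in each generation, so by \eqref{eq:product} they contribute at most $n^{Cr}\gamma^{l_1}$.

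There are fewer than $r$ vertices with $j_v\ge2$. For each of them, $f^{(j)}(q)=0$ when $j_v\le j<j_v'$. Taylor's formula and \eqref{eq:product} bound its factor by
\[
 C(u_{k-|v|-1}-q)^{j_v'-j_v}\le C\bigl(n^C\gamma^{k-|v|-1}\bigr)^{j_v'-j_v}.
\]
The numbers $j_v'$ are bounded in terms of $r$ and $D$, and
\[
 |\st^+|\le l_1+2r+\sum_v(j_v'-j_v)(k-|v|).
\]
Multiplying the factors proves the first claim. The second is the case of a single path, for which $\mathcal N(\st)=|Z_k|$.
\end{proof}

The last lemma will be used to prescribe the sizes of families.
\begin{lemma}\label{lem:tune}
Let $1\le\beta_1<\beta_2$ and $j\ge1$ be integers, and let $y\in[\beta_1^j,\beta_2^j]$. There is a shape of height $j$ in which every non-leaf vertex has $\beta_1$ or $\beta_2$ children and whose number of leaves is within $\beta_2$ of $y$.
\end{lemma}
\begin{proof}
For $0\le i<j$ we can arrange that generation $j-1$ has $P_i:=\beta_1^i\beta_2^{j-1-i}$ vertices. Generation $j$ can then have $\beta_1P_i+l(\beta_2-\beta_1)$ vertices for any $0\le l\le P_i$. The intervals $[\beta_1P_i,\beta_2P_i]$ cover $[\beta_1^j,\beta_2^j]$.
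\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
We stop the process at a generation where the population is much larger than $a_n$ but still polynomial in $n$. After that generation, the evolution only convolves the empirical measure with $\nu$. For the upper bound we show that the stopped measure is close to a sublevel set of $\cI$. For the lower bound we force the early generations to follow a given field or plan.

\subsection{Reduction to an early generation}
If $b\ge2$, set
\[
 \tau_n:=\begin{cases}\lceil\log_bn^\alpha\rceil&\text{in (R) and (I)},\\ \lceil\log_bn^{\alpha/2}\rceil&\text{in (II)},\end{cases}
 \qquad G_n:=\{|Z_{\tau_n}|\le n^\alpha m^{\tau_n}\}.
\]
If $b\le1$, let $T_n:=\lceil n^{(1+\alpha)/4}\rceil$ in (I) and $T_n:=\lceil n^{3/4}\rceil$ in (III). Note that $T_n/a_n\to\infty$. Set
\[
 \tau_n:=\inf\{k:|Z_k|\ge n\},\qquad G_n:=\{\tau_n\le T_n,\ |Z_{\tau_n}|\le n^2\}.
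\]
In both cases $\tau_n$ and $G_n$ depend only on $\T$, and $G_n\cap\{\tau_n=k\}\in\cF_k$. The following properties hold uniformly on $G_n$.
\begin{enumerate}
\item[(G1)] $\tau_n=o(n)$. Outside regime (III), $\tau_n=o(n^{1/2-\kappa})$ for some $\kappa>0$.
\item[(G2)] $|Z_{\tau_n}|/a_n\to\infty$.
\item[(G3)] Generations $1,\dots,\tau_n$ contain at most $n^C$ particles in total.
\end{enumerate}
On $G_n$ write $\varrho_n:=\varrho_{\tau_n,n}$. Call events $F_n$ \emph{negligible} if $a_n^{-1}\log\Pp(F_n)\to-\infty$.

\begin{lemma}\label{lem:reduce}
The events $\{|Z_n|>0\}\setminus G_n$ are negligible. For each $\delta>0$, so are the events $G_n\cap\{|Z_n|>0,\ \sd(\mu_n,\varrho_n*\nu)>\delta\}$.
\end{lemma}
\begin{proof}
If $b\ge2$, then $\Pp(G_n^c)\le Ce^{-\theta_0n^\alpha}$ by \eqref{eq:W}. If $b\le1$, Lemma \ref{lem:count} gives $\Pp(|Z_n|>0,\tau_n>T_n)\le n^C\gamma^{T_n}$. Also, generation $\tau_n$ has fewer than $n$ parents, so
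\[
 \Pp(\tau_n\le T_n,\ |Z_{\tau_n}|>n^2)\le T_ne^{-\theta n^2}(\E e^{\theta N})^n
\]
for small $\theta>0$. This proves the first claim. For the second, apply Lemma \ref{lem:average} on each event $G_n\cap\{\tau_n=k\}$ and use (G1) and (G2).
\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
For all $L,\delta>0$,
\[
 \limsup_{n\to\infty}a_n^{-1}\log\Pp\bigl(G_n\cap\{\sw(\varrho_n,\{\cI\le L\})>\delta\}\bigr)\le-L .
\]
\end{proposition}

\begin{proof}[Proof in regimes (R), (I) and (II)]
In (R) and (I), put $\sigma_n:=\tau_n$. In (II), put
\[
 \sigma_n:=\lceil(1-\log b/\log B)\tau_n\rceil\sim\tfrac\alpha2\chi_B\log n ,
\]
and replace $a_n$ by the equivalent speed $n^{\alpha/2}\sigma_n^{1-\alpha}$. Fix $M\ge1$, take $\kappa$ from (G1), and define on $G_n$
\[
 \Xi_n:=\sum_{1\le|v|\le\tau_n}J_M(X_v)\mathbf 1_{\{|X_v|>n^\kappa\}} .
\]
Condition on $\T$ and apply the exponential Markov inequality. By (G3) and Lemma \ref{lem:step}(ii), for every $\theta\in(0,1)$ and all large $n$,
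\[
 \Pp(G_n\cap\{\Xi_n>La_n\})\le2e^{-\theta La_n}.
\]
It therefore suffices to show that, if $M$ is large enough, then for all large $n$
\begin{equation}\label{eq:goal}
 \sw(\varrho_n,\{\cI\le L\})\le\delta\qquad\text{on }G_n\cap\{\Xi_n\le La_n\}.
\end{equation}

Work on this event. By the definition and homogeneity of $J_M$, for $1\le|v|\le\tau_n$ we can write
\[
 \frac{X_v}{\sqrt n}=h_v+h_v'+h_v'',\qquad|h_v''|\le n^{\kappa-1/2},\qquad
 \sum_v\bigl(J(h_v)+M|h_v'|^\alpha\bigr)\le L\eta_n^\alpha .
\]
Here $\eta_n:=(a_nn^{-\alpha/2})^{1/\alpha}$, which equals $1$ in (R) and (I), and $\sigma_n^{-(1-1/\alpha)}$ in (II). Define
\[
 \rho:=\frac1{|Z_{\tau_n}|}\sum_{|u|=\tau_n}\delta_{H(u)},\qquad H(u):=\sum_{v\preceq u,\ 1\le|v|\le\sigma_n}h_v .
\]

We claim that $\cI(\rho)\le L$. In (R) we have $\rho=\rho_h$, with $h$ extended by zero. In (I) and (II), form a plan from the vertices of generations $0,\dots,\sigma_n$ that lie on a path to generation $\tau_n$. Give the edge above $v$ duration $1/\sigma_n$ and displacement $h_v$. This plan is admissible, and its leaves carry $\rho$. Its cost is at most $\sum_vJ(h_v)\le L$ in (I), and at most $\sigma_n^{\alpha-1}\sum_vJ(h_v)\le L$ in (II).

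Next, let $w_v$ be the fraction of the particles $u$ of generation $\tau_n$ with $u\succeq v$. Couple $\varrho_n$ and $\rho$ through a uniform particle of that generation. By \eqref{eq:holder},
\begin{align}
 \sw(\varrho_n,\rho)&\le\tau_nn^{\kappa-1/2}+\sum_vw_v|h_v'|+\sum_{|v|>\sigma_n}w_v|h_v|\notag\\
 &\le o(1)+\eps_0\eta_n(L/M)^{1/\alpha}+\eps_{\sigma_n}\eta_n(L/c_0)^{1/\alpha}.\label{eq:error}
\end{align}
In (R) and (I) we have $\eps_0\le C$ and $\eps_{\sigma_n}=0$. In (II) with $B=\infty$ we have $\sigma_n=\tau_n$, so $\eps_0\le\sigma_n^{1-1/\alpha}$ and $\eps_{\sigma_n}=0$. In (II) with $B<\infty$,
\[
 \bar w_i\le B^{\tau_n-i}b^{-\tau_n}\le B^{\sigma_n-i},
\]
so $\eps_0\le(\sigma_n+C)^{1-1/\alpha}$ and $\eps_{\sigma_n}\le C$. In every case $\eps_0\eta_n\le C$, with $C$ independent of $M$, and $\eps_{\sigma_n}\eta_n\to0$. Hence \eqref{eq:error} is at most $C(L/M)^{1/\alpha}+o(1)$, which proves \eqref{eq:goal}.
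\end{proof}

\begin{proof}[Proof in regime (III)]
Call a finite family $F_1,\dots,F_r$ of closed convex subsets of $\R^d$ \emph{expensive} if no admissible plan of cost at most $L$ has a leaf in each $F_i$. We first show that for an expensive family
\begin{equation}\label{eq:expensive}
 \Pp\bigl(G_n\cap\{\varrho_n(F_i)>0\text{ for all }i\}\bigr)\le n^Ce^{-L\sqrt n}.
\end{equation}

On this event there are $k\le T_n$ with $|Z_k|\le n^2$, and particles $u_1,\dots,u_r$ of generation $k$, not necessarily distinct, with $S_{u_i}\in\sqrt nF_i$. Together with their ancestors they form a copy of a shape $\st$, and they determine a map $\iota$ from $\{1,\dots,r\}$ onto its leaves. A shape of height $k$ is determined by its number of leaves and the generations of the last common ancestors of consecutive leaves. So there are at most $n^C$ triples $(k,\st,\iota)$.

Fix a triple and condition on $\T$. For a given copy of $\st$, the requirements $S_{\iota(i)}\in\sqrt nF_i$ confine the displacements on its edges to a closed convex set. By Lemma \ref{lem:chernoff}, their probability is either zero or at most $\exp(-\sum_{v}\Lambda^*(y_v))$ for some deterministic displacements $(y_v)$ that satisfy them.

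Turn $\st^+$ into a plan $\pi$. Give every edge duration $n^{-1/2}$, give the edges of $\st$ the displacements $y_v/\sqrt n$, and leave the added edges idle. Then $\pi$ is admissible and has a leaf in each $F_i$. Since $\Lambda^*(0)=0$,
\[
 |\st^+|\log(1/\gamma)+\sum_v\Lambda^*(y_v)=\sqrt n\,\cost(\pi)>L\sqrt n .
\]
By Lemma \ref{lem:count}, the triple contributes at most $n^Ce^{-L\sqrt n}$ to the union bound. This proves \eqref{eq:expensive}.

By Proposition \ref{prop:good}, choose $R$ such that each of the $2d$ half-spaces $\{\pm x_i\ge R\}$ is expensive on its own. Cover $[-R,R]^d$ by finitely many closed cubes of diameter at most $\delta$. Consider the family of those half-spaces and cubes that have positive $\varrho_n$-mass. By \eqref{eq:expensive}, the probability that $G_n$ occurs and this family is expensive is at most $n^Ce^{-L\sqrt n}$.

If the family is not expensive, it contains no half-space, and some admissible plan of cost at most $L$ has a leaf in each of its cubes. Move every atom of $\varrho_n$ to a leaf in the same cube. The result is a measure $\rho$ with $\cI(\rho)\le L$ and $\sw(\varrho_n,\rho)\le\delta$.
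\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{prop:lower}
Let $\cI(\rho)<\infty$, $\delta>0$ and $N_0\ge1$. There are integers $k_n=o(n)$ and events $E_n\in\cF_{k_n}$ such that
\[
 \liminf_{n\to\infty}a_n^{-1}\log\Pp(E_n)\ge-\cI(\rho)-\delta ,
\]
and, for large $n$, both $|Z_{k_n}|\ge N_0$ and $\sw(\varrho_{k_n,n},\rho)\le3\delta$ hold on $E_n$.
\end{proposition}
\begin{proof}
In (R), choose $h$ with $\rho_h=\rho$ and $\cE(h)=\cI(\rho)$. By \eqref{eq:trunc}, fix $k$ with $b^k\ge N_0$ and $\sw(\rho,\rho_{h^k})\le\delta$. Take $k_n=k$ and
\[
 E_n:=\{|X_v/\sqrt n-h_v|<\delta/k\text{ for }1\le|v|\le k\}.
\]
The claim follows from independence and the LDP lower bound for $X/t$. We now treat (I)--(III).

\smallskip
\emph{Step 1: the plan.} Choose an admissible plan $\pi$ that $\delta$-covers $\supp\rho$ and has $\cost(\pi)<\cI(\rho)+\delta$. Let $b_2:=\min\{k\ge2:p_k>0\}$.

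In (I) and (II) we may assume that every non-leaf vertex of $\pi$ has $1$ or $b_2$ children. Indeed, at each branching vertex insert an idle complete $b_2$-ary tree with very short edges and enough leaves, and attach the outgoing edges to distinct leaves of that tree. Prolong all leaves by idle edges to a common height $1+\eta'$, and divide all durations by $1+\eta'$. No leaf position is lost. The cost is unchanged in (I), and is multiplied by $(1+\eta')^{\alpha-1}$ in (II), where $\eta'$ can be made arbitrarily small.

Let $y_1,\dots,y_r$ be the positions of the leaves. Move each point of $\supp\rho$ to a nearest leaf and perturb the resulting weights. This gives $\omega_1,\dots,\omega_r>0$ with sum $1$ and
\begin{equation}\label{eq:weights}
 \sw\Bigl(\rho,\sum_i\omega_i\delta_{y_i}\Bigr)\le2\delta .
\end{equation}

Given a time scale $\ell_n\to\infty$, chosen below, turn $\pi$ into a shape by placing each vertex of height $t$ in generation $\lfloor t\ell_n\rfloor$. Each edge $e$ becomes a path with $k_e=t_e\ell_n+O(1)$ edges. Call this shape the \emph{skeleton}, and let $u_1,\dots,u_r$ be its leaves. Fix a small $\eps>0$.

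\smallskip
\emph{Step 2: the tree when $b\ge2$.} We extend to several families the strategy of \cite{CH}, in which one family outgrows the rest. Fix $\eta\in(0,1)$ and an integer $B'>b$ with $p_{B'}>0$. Put
\[
 \ell_n:=(1-\eta)\tfrac\alpha2\chi_{B'}\log n,\qquad s_n:=\lfloor\ell_n\rfloor .
\]
Let $j_n$ be the least integer with $(B'/b)^{j_n}\ge b^{s_n}/\eps$, and put $k_n:=s_n+j_n=O(\log n)$. Then
\[
 (B')^{j_n}=O\bigl(e^{s_n/\chi_{B'}}\bigr)=O\bigl(n^{(1-\eta)\alpha/2}\bigr).
\]

Require $\T$ to be $b$-regular up to generation $s_n$. Since $b_2=b$, we can fix a copy of the skeleton in it. For large $n$ we have $\omega_i(B')^{j_n}\ge b^{j_n}$. So by Lemma \ref{lem:tune} we can prescribe below each $u_i$ a shape of height $j_n$, with offspring numbers $b$ and $B'$, that has $\omega_i(B')^{j_n}+O(1)$ leaves. Require all other particles before generation $k_n$ to have $b$ children. These produce at most $b^{k_n}\le\eps(B')^{j_n}$ particles in generation $k_n$.

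The prescribed tree has $O(n^{(1-\eta)\alpha/2}\log n)=o(a_n)$ vertices, so its probability is $e^{-o(a_n)}$.

\smallskip
\emph{Step 3: the tree when $b\le1$.} Put $\ell_n:=\log n$ in (I) and $\ell_n:=\sqrt n$ in (III). Fix a large integer $j$. By Lemma \ref{lem:tune}, attach to each $u_i$ a shape of height $j$, with offspring numbers $1$ and $b_2$, that has $\omega_ib_2^j+O(1)$ leaves. Then give every leaf $b_2$ children. Call the result $\st_n$, and let $k_n$ be its height. Require generation $k_n$ of $\T$ and its ancestors to form a copy of $\st_n$.

The probability of this event is the product \eqref{eq:copies} at $s=0$. The factors with $|v|=k_n-1$ equal $p_{b_2}>0$. The other factors are $f^{(j_v)}(f_i(0))/j_v!$ with $i\ge1$, where $j_v$ ranges over a fixed finite subset of $D$. We have $f_i(0)=0=q$ if $p_0=0$, and $f_i(0)\ge p_0$ if $p_0>0$. So all factors are bounded away from zero.

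The shape $\st_n$ has $O(1)$ vertices in each generation, $O(1)$ branching vertices, and $\ell_n\sum_et_e+O(1)$ vertices with one child. Since $f'(f_i(0))\to\gamma$ as $i\to\infty$, the probability equals
\begin{equation}\label{eq:treecost}
 \exp\Bigl\{-\Bigl(\log(1/\gamma)\sum_et_e+o(1)\Bigr)\ell_n\Bigr\}.
\end{equation}
In (I) this is $e^{-o(a_n)}$.

\smallskip
\emph{Step 4: the displacements.} In both constructions, for large $n$ and large $j$, we have $|Z_{k_n}|\ge N_0$, and the descendants of $u_i$ make up a fraction $\omega_i+O(\eps)$ of generation $k_n$.

Require every step below the $u_i$ in the prescribed shapes to have norm at most $n^{1/4}$. There are polynomially many such steps, so by Lemma \ref{lem:step}(i) this has probability tending to $1$. They move each particle by $O(n^{1/4}\log n)=o(\sqrt n)$.

For every edge $e$ of $\pi$, also require the sum of the corresponding $k_e$ steps to be within $\eps\sqrt n$ of $x_e\sqrt n$. These requirements are conditionally independent given $\T$. Let $P_e$ denote their probabilities.
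\begin{itemize}
\item In (I), let the first step be within $\eps\sqrt n/2$ of $x_e\sqrt n$. The other $O(\log n)$ steps sum to $o(\sqrt n)$ in probability. Hence $\log P_e\ge-n^{\alpha/2}(J(x_e)+o(1))$.
\item In (II), let each step, divided by $\sqrt n/\ell_n$, be within $\eps/2$ of $x_e/t_e$. Since $t_e\le1$, this suffices for large $n$. Hence
\[
 \log P_e\ge-k_e(\sqrt n/\ell_n)^\alpha\bigl(J(x_e/t_e)+o(1)\bigr)
 =-a_n\Bigl(\frac{\chi_B}{(1-\eta)\chi_{B'}}\Bigr)^{\alpha-1}\bigl(t_eJ(x_e/t_e)+o(1)\bigr).
\]
\item In (III), the lower bound in Cram\'er's theorem \cite[Corollary 6.1.6]{DZ}, applied to $\mathsf S_{k_e}/k_e$ and a small ball around $x_e/t_e$, gives $\log P_e\ge-\sqrt n\,(t_e\Lambda^*(x_e/t_e)+o(1))$.
\end{itemize}

Let $E_n$ be the event that all the requirements on the tree and on the steps hold. On $E_n$ we have $\sw(\varrho_{k_n,n},\sum_i\omega_i\delta_{y_i})\le C\eps$ for large $n$, where $C$ depends only on $\pi$. Choose $\eps$ with $C\eps\le\delta$ and use \eqref{eq:weights}.

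In (I) and (III), the bounds above and \eqref{eq:treecost} give $\liminf a_n^{-1}\log\Pp(E_n)\ge-\cost(\pi)$. In (II) we get the same bound with the extra factor $(\chi_B/((1-\eta)\chi_{B'}))^{\alpha-1}$. This factor is arbitrarily close to $1$ if $\eta$ is small and $B'=B$, or if $\eta$ is small and $B'$ is large when $B=\infty$. Since $\cost(\pi)<\cI(\rho)+\delta$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The rate function is good by Proposition \ref{prop:good}. Since $\Pp(|Z_n|>0)\ge1-q>0$, we may work with $\Pp(\,\cdot\,\cap\{|Z_n|>0\})$ in place of $\Pp_n$.

Let $F\subset\mathcal P$ be closed, and let $0<L<\inf_F\cQ$. The compact set $\{\cQ\le L\}$ is at $\sd$-distance greater than $2\delta$ from $F$, for some $\delta>0$. Suppose that $G_n$ occurs and $\mu_n\in F$. By \eqref{eq:metrics}, either $\sd(\mu_n,\varrho_n*\nu)>\delta$ or $\sw(\varrho_n,\{\cI\le L\})>\delta$. Lemma \ref{lem:reduce} and Proposition \ref{prop:upper} give $\limsup a_n^{-1}\log\Pp_n(\mu_n\in F)\le-L$. Letting $L\uparrow\inf_F\cQ$ proves the upper bound, which is trivial if $\inf_F\cQ=0$.

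Let $O\subset\mathcal P$ be open, and let $\rho*\nu\in O$ with $\cI(\rho)<\infty$. Take $\delta$ so small that $O$ contains the closed $\sd$-ball of radius $4\delta$ around $\rho*\nu$. Choose $N_0$ such that $Ce^{-cN_0}\le1/2$ in Lemma \ref{lem:average}, and take $E_n$ from Proposition \ref{prop:lower}. By that lemma and \eqref{eq:metrics}, for large $n$,
\[
 \Pp(|Z_n|>0,\ \mu_n\in O)\ge\tfrac12\Pp(E_n).
\]
Letting $\delta\to0$ proves the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:scalar}}
The Borel map $\Psi(\mu):=\mu(A)$ is continuous at every absolutely continuous $\mu$, and hence at every point where $\cQ<\infty$. If $\Gamma\subset[0,1]$ is closed, every point of finite rate in the closure of $\Psi^{-1}(\Gamma)$ therefore belongs to $\Psi^{-1}(\Gamma)$. If $\Gamma$ is open, every point of finite rate in $\Psi^{-1}(\Gamma)$ is an interior point. So Theorem \ref{thm:main} gives the LDP with rate
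\[
 Q_A(p)=\inf\Bigl\{\cI(\rho):\int g_A\,d\rho=p\Bigr\}.
\]
Since $\Psi$ is continuous on the compact sets $\{\cQ\le L\}$, this rate is good and the infimum is attained when finite. Together with Proposition \ref{prop:good}, this settles (R).

In (I)--(III), taking $\rho=\delta_x$ shows that $Q_A(p)\le\mathsf c(x)$ whenever $g_A(x)=p$. Conversely, suppose that $\int g_A\,d\rho=p\ge\nu(A)$; the case $p\le\nu(A)$ is symmetric. Some $x\in\supp\rho$ has $g_A(x)\ge p$. As $g_A$ is continuous, $g_A(sx)=p$ for some $s\in[0,1]$. Multiplying all displacements of a plan by $s$ does not increase its cost. Hence $\mathsf c(sx)\le\mathsf c(x)\le\cC(\supp\rho)$, which proves the formula for $Q_A$ and its attainment.

It remains to identify $\mathsf c$. Suppose that $J$ is subadditive in (I) or convex in (II), or that we are in (III). Replacing a plan by a single edge from the root to one of its leaves then does not increase the cost. So $\mathsf c$ is the lower semicontinuous envelope of the least cost of a single edge. In (I) and (II) this is $J$. For $d=1$, homogeneity forces $J$ to have the form \eqref{eq:J1}, which is subadditive for $\alpha\le1$ and convex for $\alpha\ge1$.

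In (III), the least cost of a single edge is the convex function
\[
 x\longmapsto\inf_{t>0}t\bigl(\log(1/\gamma)+\Lambda^*(x/t)\bigr).
\]
Its Legendre transform is $\sup_{t>0}t(\Lambda(\theta)-\log(1/\gamma))$. This equals $0$ if $\Lambda(\theta)\le\log(1/\gamma)$, and $\infty$ otherwise. The Fenchel--Moreau theorem gives the stated formula. \qed

\section{Explicit formulas and examples}\label{sec:examples}

\subsection{Explicit formulas}
By \eqref{eq:C}, $\cC(K)=\infty$ when $K$ is unbounded.

\begin{proposition}\label{prop:explicit}
Let $K\subset\R^d$ be compact and nonempty, and put $K_0:=K\cup\{0\}$.

(i) Let $d=1$. In (II), and in (I) with $\alpha=1$,
\[
 \cC(K)=J(\max K_0)+J(\min K_0).
\]

(ii) In (I), let $d=1$, $\alpha<1$ and $J(x)=\lambda|x|^\alpha$. Let $l_1,l_2,\dots$ be the lengths of the bounded components of $\R\setminus K_0$. Then $\cC(K)=\lambda\sum_il_i^\alpha$ if $K$ is Lebesgue-null, and $\cC(K)=\infty$ otherwise.

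(iii) In (I), let $J(x)=\lambda|x|$ and let $K$ be finite. Then $\cC(K)$ is $\lambda$ times the length of a Euclidean Steiner tree of $K_0$.
\end{proposition}
\begin{proof}
(i) In both cases the cost is $\sum_et_eJ(x_e/t_e)$. Join the root to $\max K_0$ and to $\min K_0$ by two edges of duration $1$. Subdivide them finely at constant velocity, and attach an idle edge ending at height $1$ to each new vertex. The resulting plan $\delta$-covers $K$ and has the stated cost.

Conversely, write $J=J_++J_-$ with $J_\pm(x):=\lambda_\pm(x^\pm)^\alpha$, as in \eqref{eq:J1}. Apply Jensen's inequality to $J_+$ along the path to the rightmost leaf, and to $J_-$ along the path to the leftmost leaf. Add the two bounds, let $\delta\to0$ and use lower semicontinuity.

(ii) For finite $F$, let $\Sigma(F)$ be the sum of the $\alpha$-th powers of the gaps between consecutive points of $F\cup\{0\}$. By subadditivity, $\Sigma$ increases with $F$. Joining consecutive points and adding idle edges gives a plan of cost $\lambda\Sigma(F)$ with a leaf at each point of $F$.

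Conversely, let $V$ be the set of vertex positions of a plan, and let $s>0$. Deleting the edges with $|x_e|>s$ separates the vertices on the two sides of every gap of $V$ longer than $s$. So there are at least as many such edges as such gaps. Integrating against $\alpha s^{\alpha-1}ds$ shows that the cost is at least $\lambda\Sigma(V)$. Since $\Sigma$ is continuous in a fixed number of points, we conclude that
\[
 \cC(K)=\lambda\sup\{\Sigma(F):F\subset K\text{ finite}\}.
\]

Taking for $F$ the endpoints of finitely many components shows that the supremum is at least $\sum_il_i^\alpha$. If $K$ is null, each gap of $F\cup\{0\}$ is a union of components up to a null set, and subadditivity gives the reverse inequality. If $K$ is not null, let $F$ consist of the extreme points of $K$ in each interval $[i\eps,(i+1)\eps]$. Then $\Sigma(F)\ge\eps^{\alpha-1}\mathrm{Leb}(K)$, which tends to infinity as $\eps\to0$.

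(iii) A Steiner tree becomes a plan after idle edges are added. Conversely, a plan that $\delta$-covers $K$ becomes a connected network containing $K_0$ after at most $|K|$ segments of length at most $\delta$ are added.
\end{proof}

\subsection{The role of the possible offspring numbers}
In (III), the rate $Q_A$ depends on the offspring law only through $\gamma$. The rate $\cQ$ also depends on $D$.

\begin{example}\label{ex:D}
Let $d=1$, $b\le1$, and let $X$ be standard normal, so that $\Lambda^*(x)=x^2/2$. Put $j_*:=\min(D\setminus\{1\})$. Then, for $x>0$,
\[
 \cQ\bigl(\tfrac12(\delta_{-x}+\delta_x)*\nu\bigr)=\cC(\{-x,x\})=2x\sqrt{j_*\log(1/\gamma)} .
\]
In particular, the offspring laws $p_1=p_2=\frac12$ and $p_1=p_3=\frac12$ have the same $Q_A$ for every $A$, but different rate functions $\cQ$.
\end{example}
\begin{proof}
Let $0<\delta<x$, and consider two leaves within $\delta$ of $-x$ and $x$. Suppose that their last common ancestor lies at time $t$ before the leaves. It has at least $j_*$ children, and each of them leads to a leaf. By convexity, the cost is at least
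\[
 j_*t\log(1/\gamma)+(x-\delta)^2/t .
\]
For $\delta=0$, this value is attained by the star with $j_*$ edges of duration $t$ and displacements $x,-x,0,\dots,0$. Minimize over $t$ and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nolimit}}
The set $A$ is modelled on the example of a jump of $Q_A$ in \cite[Example 4.2]{ZZ}. We show that lattice rounding decides which side of the jump is seen. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Then
\[
 g_A(x)=\nu([-1,3]-x)+\Phi(x-\ell).
\]
The first term increases up to $x=1$ and decreases afterwards. The second is increasing, and is at most $\Phi(-\ell/2)$ for $x\le\ell/2$. For large $\ell$, the value $p:=\max_{x\le\ell/2}g_A(x)$ is therefore attained at some $x_\ell\in(0,2)$. We have $g_A'(x_\ell)=0$ and $\sup_{x\le0}g_A(x)=\nu(A)<p<1$. We also take $\ell>4b^{1/\alpha}$, so that $(\ell/2)^\alpha>2^\alpha b$.

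The step $X$ has span $1$, variance $1$ and third moment $0$. For such a law, Esseen's lattice expansion \cite[Section XVI.4, Theorem 2]{Feller} states that
\[
 \sup_{j\in\mathbb Z}\Bigl|\Pp(\mathsf S_k\le j)-\Phi\Bigl(\frac{j+1/2}{\sqrt k}\Bigr)\Bigr|=o(k^{-1/2}).
\]
For $x\in n^{-1/2}\mathbb Z$ and $k=O(\log n)$, put $P_{n,k}(x):=\Pp(x\sqrt n+\mathsf S_{n-k}\in\sqrt nA)$. Replacing $\sqrt{n-k}$ by $\sqrt n$ in the expansion costs $O(n^{-1}\log n)$, uniformly in $j$.

If $n=i^2$, the integers in $\sqrt nA$ are those in $[-i,3i]\cup[\ell i,\infty)$. If $n=i^2-1$ with $i$ large, they are those in $[-i+1,3i-1]\cup[\ell i,\infty)$, and $i=\sqrt n+o(1)$. Hence, uniformly in $x$,
\begin{align}
 P_{n,k}(x)&=g_A(x)+\frac{\varphi(1+x)+\varphi(3-x)+\varphi(\ell-x)+o(1)}{2\sqrt n},&&n=i^2,\label{eq:sq}\\
 P_{n,k}(x)&=g_A(x)-\frac{\varphi(1+x)+\varphi(3-x)-\varphi(\ell-x)+o(1)}{2\sqrt n},&&n=i^2-1.\label{eq:nsq}
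\end{align}

First let $n=i^2$ and $z_n:=\lfloor x_\ell\sqrt n\rfloor$. With probability at least $c\exp(-2^\alpha bn^{\alpha/2})$, all $b$ steps of the first generation equal $z_n$. Since $g_A(z_n/\sqrt n)=p-O(1/n)$, \eqref{eq:sq} shows that on this event
\[
 \E[\mu_n(A)\mid\cF_1]=P_{n,1}(z_n/\sqrt n)\ge p+cn^{-1/2}.
\]
As $\mu_n(A)\le1$, it follows that $\Pp(\mu_n(A)\ge p\mid\cF_1)\ge cn^{-1/2}$ on this event. This proves the bound on the upper limit.

Now let $n=i^2-1$ and $k:=\lceil\log_bn^2\rceil$. For $0\le x\le\ell/2$ we have $\varphi(3-x)>\varphi(\ell-x)$, and for $x\le0$ we have $g_A(x)\le\nu(A)<p$. By \eqref{eq:nsq}, for large $n$,
\[
 P_{n,k}(x)\le p-cn^{-1/2}\qquad\text{for all }x\le\ell/2 .
\]
Given $\cF_k$, the variable $\mu_n(A)$ is the average of $b^k\ge n^2$ independent $[0,1]$-valued variables with means $P_{n,k}(S_u/\sqrt n)$, $|u|=k$. Hoeffding's inequality, a union bound and $|\mathsf S_k|^\alpha\le\sum_{l\le k}|X_l|^\alpha$ give, for every $\theta\in(0,1)$,
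\begin{align*}
 \Pp(\mu_n(A)\ge p)&\le e^{-2c^2n}+b^k\,\Pp(\mathsf S_k>\ell\sqrt n/2)\\
 &\le e^{-2c^2n}+\bigl(b\,\E e^{\theta|X|^\alpha}\bigr)^k\exp\bigl(-\theta(\ell/2)^\alpha n^{\alpha/2}\bigr).
\end{align*}
Since $k=O(\log n)$, letting $\theta\uparrow1$ proves the bound on the lower limit. \qed

\section{Discussion}\label{sec:discussion}
On a regular tree every family has a fixed share of the population, so the rate depends on the masses of $\rho$. Once two offspring numbers are possible, the shares can be changed at a cost $e^{-o(a_n)}$. Only the set of positions to be reached then matters. Steiner trees enter a rate function for a similar reason in the work of Kovchegov and Sheffield \cite{KS} on percolation clusters.

The three costs in \eqref{eq:cost} describe three ways of reaching these positions. In (I) each edge is crossed in one jump. In (II) the displacement is spread over about $\frac\alpha2\chi_B\log n$ generations, the time scale found in \cite{CH}. In (III) every surviving line must postpone its growth until a common time of order $\sqrt n$. This includes the unwanted lines created when a particle branches, which explains Example \ref{ex:D}.

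The results have two limitations. First, the exponential moment of $N$, which is also assumed in \cite{LP,CH}, cannot simply be dropped: for stretched exponential offspring tails, the constant in regime (II) changes \cite[Theorem 1.2(ii)]{Zhang}. We have not determined the weakest moment condition in each regime. Second, on closed sets where $\cQ\equiv\infty$, Theorem \ref{thm:main} says only that the decay is faster than $e^{-La_n}$ for every $L$. The faster scales produced by a reduction of the variance are studied, for one-sided events, in \cite{LP,LT,CH}.

\end{document}
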